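# The delay and weak bisimulation formats, without modal decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokkink and van Glabbeek gave rule formats, allowing negative premises, for which delay bisimilarity, weak bisimilarity and their rooted versions are congruences. Their proof decomposes infinitary modal formulas. We prove all four theorems, under the same hypotheses, by checking that one explicit relation is a bisimulation. The check has two cases, and every auxiliary result is proved here. A supplement derives their syntactic and semi-syntactic formats from the same argument.

## 1. Previous work and contribution

Bloom [2] and van Glabbeek [3] gave congruence formats for weak and delay bisimilarity within positive GSOS. Fokkink and van Glabbeek [1, Theorems 4–7] proved congruence for *delay resistant* specifications. These may have negative premises, infinitely many premises, and compound terms in premises. I know of no other proof of their theorems. The sequel [7] continues to use modal decomposition. The categorical criteria of [8, 9] concern monotone GSOS laws, which exclude negative premises.

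The proof in [1] has the following parts. (Numbers refer to the arXiv version.)

| Ingredient of [1] | In this paper |
|---|---|
| Modal characterisations of the four equivalences (Thm. 1) | not needed |
| The decomposition theorem imported from [6] (Thm. 2) | not needed |
| A second decomposition and its correctness (Thm. 3) | not needed |
| Preservation of four classes of formulas (Props. 4, 5, 7, 8) | not needed |
| Preservation of the safety conditions, imported from [6] (Props. 3, 6) | replaced by the weaker Lemma 2 |
| The ruloid theorem imported from [5] (Prop. 1) | Lemma 1, proved here |
| Ruloids tolerate delays (Prop. 2) | Lemma 3, proved here |

**What is new** is the proof. The short argument of Section 3 replaces the first four rows and treats the four equivalences together. Ruloids remain because the hypothesis of the theorem is stated in terms of them.

Section 6 is not needed for the main theorem. It proves congruence from a condition on the given rules alone. This condition covers all the syntactic and semi-syntactic formats of [1], and the proof bypasses Appendix B of that paper. I do not reprove the modal decomposition theorem, or the implication from manifest delay resistance to delay resistance. Neither is needed for congruence.

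**Credit.** Showing that a closure under contexts is a bisimulation is the classical method of [2, 3, 4]. Soundness of rules for weak transitions is the idea behind the lax models of [8]. The proof of Lemma 1 follows the plan of [5], and the proof of Lemma 3 streamlines the one in [1].

## 2. Definitions and statement

### Rules and proofs

Fix a signature $\Sigma$, labels $A\cup\{\tau\}$, and an infinite set $V$ of variables with $|\Sigma|,|A|\le |V|$. The letters $p,q$ denote closed terms, and $\rho$ denotes a closed substitution.

A *literal* is positive, $t\xrightarrow{\alpha}u$, or negative, $t\overset{\alpha}{\nrightarrow}$. These two *deny* each other. We call $t$ the *source* and $u$ the *target*. A *rule* $H/\lambda$ has a set $H$ of premises and a conclusion $\lambda$. Its source and target are those of $\lambda$. A rule is *decent* ("decent ntytt" in [1]) if:

- the targets of its positive premises are distinct variables that do not occur in its source, called its *outputs*;
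- the sources of its premises contain only variables of its source;
- its target contains only outputs and variables of its source.

A decent rule is *flat* ("decent ntyft") if its source is $f(\vec x)=f(x_1,\dots,x_n)$ with distinct variables $x_i$.

A *proof* from a set of rules $Q$ is a well-founded tree of literals. Some leaves are marked as hypotheses. Every other node is the conclusion of a substitution instance of a rule of $Q$, with one child for each premise. The tree proves $H/\lambda$, where $H$ is the set of hypotheses and $\lambda$ is the root. It is *linear* if no positive literal occurs twice as a hypothesis. A rule is *derivable* from $Q$ if it is decent and has a linear proof from $Q$. (Letting identical premise instances share a child would not affect the proof of Theorem 1.)

An immediate induction gives the following, for any proof from flat rules.

**(D)** The source of a child contains only variables of the source of its parent. The target of a node contains only variables of its source and of targets of hypotheses in its subtree. A node whose source is a variable is a hypothesis.

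### Transitions

A *specification* $P$ is a set of rules with positive conclusions. A set $K$ of closed literals *refutes* $p\xrightarrow{\alpha}$ if every proof from $P$ of a literal $p\xrightarrow{\alpha}q$, with only closed negative hypotheses, has a hypothesis denied by a member of $K$.

A *well-supported proof* [10] is a well-founded tree of closed literals in which:

- each positive node follows from its children by an instance of a rule of $P$;
- the children of each negative node $p\overset{\alpha}{\nrightarrow}$ refute $p\xrightarrow{\alpha}$.

A closed literal is *true* if it has such a proof. Its *rank* is the least ordinal height of one. The true positive literals are the *transitions*.

Two true literals never deny each other. Otherwise, take least-height proofs of both and stop the proof of the positive one at its first negative nodes. One of these nodes is denied by a child of the other root. This gives a conflicting pair of smaller maximum rank, so there is no minimal such pair.

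We assume throughout that $P$ is *complete*: if $p$ has no $\alpha$-transition, then $p\overset{\alpha}{\nrightarrow}$ is true.

A rule is *valid* if each closed instance with true premises has a true conclusion. The rules of $P$ are valid, and so is any rule provable from valid rules.

Write $\Rightarrow$ for a sequence of zero or more $\tau$-transitions. The literal $p\xrightarrow{\alpha}q$ *holds with delay* if $p\Rightarrow\xrightarrow{\alpha}q$. Its *delay* is the least possible length of the part $\Rightarrow$.

### The equivalences

We treat two cases at once. Let $q\overset{\alpha}{\leadsto}q'$ mean
$$q\Rightarrow\xrightarrow{\alpha}q'\quad\text{in the delay case},\qquad q\Rightarrow\xrightarrow{\alpha}\Rightarrow q'\quad\text{in the weak case}.$$

A symmetric relation $B$ is a *bisimulation* if, whenever $pBq$ and $p\xrightarrow{\alpha}p'$, either $\alpha=\tau$ and $p'Bq$, or $q\overset{\alpha}{\leadsto}q'$ with $p'Bq'$. In both cases, answering a $\tau$-step thus amounts to finding $q\Rightarrow q'$ with $p'Bq'$.

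*Bisimilarity* $\sim$ is the largest bisimulation. *Rooted bisimilarity* $p\approx q$ means that every $p\xrightarrow{\alpha}p'$ has an answer $q\overset{\alpha}{\leadsto}q'$ with $p'\sim q'$, and vice versa. Clearly ${\approx}\subseteq{\sim}$.

### Safety

Let $\aleph$ and $\Lambda$ be sets of argument positions $(f,i)$, and put $\Gamma=\aleph\cap\Lambda$. Put $\Theta=\Lambda$ in the delay case and $\Theta=\Gamma$ in the weak case.

For a set $X$ of positions, an occurrence in a term is *$X$-liquid* if the path to it uses only positions in $X$. A variable is *active* in a term if it has an $\aleph$-liquid occurrence there. A rule is *patient* if it has the form
$$\frac{w\xrightarrow{\tau}y}{C[w]\xrightarrow{\tau}C[y]},$$
where $C$ is a possibly empty context with one hole, which is $\Gamma$-liquid.

We call $P$ *safe* if it contains the patience rule $x_i\xrightarrow{\tau}y\,/\,f(\vec x)\xrightarrow{\tau}f(\vec x)[y/x_i]$ for every $(f,i)\in\Gamma$, and each of its rules satisfies the following, for every variable $x$ of its source.

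- **(S1)** Outputs occur only $\Theta$-liquid in the target.
- **(S2)** If $x$ is $\Lambda$-liquid in the source, it occurs only $\Lambda$-liquid in the rule.
- **(S3)** If $x$ is active in a premise, it is active in the source.
- **(S4)** If $x$ is $\Gamma$-liquid in the source, it has at most one $\aleph$-liquid occurrence in the premises, and this lies in a positive premise. If that premise has label $\tau$, the rule is patient.

The patience rules ensure that $p\Rightarrow q$ implies $C[p]\Rightarrow C[q]$ when the hole of the closed context $C$ is $\Gamma$-liquid.

The *ready simulation format* of [1] relaxes flatness in two ways. The source may be a variable, and there may be free variables, which are neither outputs nor in the source. As in [1], replace free variables by closed terms in all possible ways, and replace a source variable $x$ by each $f(\vec x)$ with $\vec x$ fresh.

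This conversion keeps the closed instances, and hence the true literals. It keeps safety, because a new occurrence of $x_i$ is $X$-liquid exactly when the old occurrence of $x$ was and $(f,i)\in X$. Delay resistance is defined through the converted specification. **So we assume that the rules of $P$ are flat.**

### Ruloids and delay resistance

Let $P^\ddagger$ consist of the flat rules with positive conclusion, derivable from $P$, whose positive premises have variables as sources.

A *refutation rule* is a flat rule $N\,/\,f(\vec x)\overset{\alpha}{\nrightarrow}$ obtained as follows. Pick one premise from each rule of $P^\ddagger$ with a conclusion $f(\vec x)\xrightarrow{\alpha}u$, and let $N$ consist of denials of the picked premises. Let $P^+$ be $P^\ddagger$ together with all refutation rules. (These two sets are $\hat P^\ddagger$ and $\hat P^+$ in [1].)

A *ruloid* is a rule with positive conclusion, derivable from $P^+$, all of whose premises have variables as sources. These are the linear ruloids with positive conclusion of [1].

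Let $H/t\xrightarrow{\alpha}u$ be a decent rule and $Q$ a set of rules.

- A premise $\mu=(w\xrightarrow{\beta}y)$ is *delayable* over $Q$ if, for some term $v$ and fresh variable $z$, rules $H_1/t\xrightarrow{\tau}v$ and $H_2/v\xrightarrow{\alpha}u$ are derivable from $Q$ with
$$H_1\subseteq(H\setminus\{\mu\})\cup\{w\xrightarrow{\tau}z\},\qquad H_2\subseteq(H\setminus\{\mu\})\cup\{z\xrightarrow{\beta}y\}.$$
- A set $M$ of positive premises is *pollable* over $Q$ if a rule $H_M/t\xrightarrow{\alpha}u$ is derivable from $Q$ with $H_M\subseteq(H\setminus M)\cup M_\tau$. Here $M_\tau=\{w\xrightarrow{\tau}z_y\mid (w\xrightarrow{\beta}y)\in M\}$, with distinct fresh $z_y$.
- A premise $w\overset{\gamma}{\nrightarrow}$ is *stable* if $w\overset{\tau}{\nrightarrow}$ is also in $H$.

$P$ is *delay resistant* if every ruloid has the following two properties.

- **(R1)** It has a finite set $D$ of premises delayable over $P^+$, such that every set of positive premises disjoint from $D$ is pollable over $P^+$.
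- **(R2)** Some ruloid with the same conclusion uses only its positive premises and its stable negative premises.

**Theorem 1** ([1, Theorems 4–7]). *Let $P$ be a complete, safe, delay resistant specification in ready simulation format. Then $\approx$ is a congruence. If $\Lambda$ contains all argument positions, then $\sim$ is a congruence. This holds in both the delay case and the weak case.*

## 3. The bisimulation

We use three facts about ruloids, proved in Sections 4 and 5.

**Lemma 1 (existence).**

(a) *The rules of $P^+$, and hence all ruloids, are valid.*

(b) *If $\rho(t)\xrightarrow{\alpha}p$, there is a ruloid $H/t\xrightarrow{\alpha}u$ such that, after changing $\rho$ outside $\mathrm{var}(t)$, all of $\rho(H)$ is true and $\rho(u)=p$.*

**Lemma 2 (shape).** *Let $P$ be safe and let $H/t\xrightarrow{\alpha}u$ be a ruloid. Suppose the variables of $L\subseteq\mathrm{var}(t)$ occur only $\Lambda$-liquid in $t$.*

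(a) *In $u$, the variables of $L$ occur only $\Lambda$-liquid and the outputs only $\Theta$-liquid.*

(b) *Either the ruloid is patient and its premise has its source in $L$, or every premise with source in $L$ is positive and has a label other than $\tau$.*

**Lemma 3 (delay).** *If $P$ is delay resistant, it has the following property.*

**(W)** *Suppose that, under $\rho$, the positive premises of a ruloid hold with delay and its stable negative premises are true. Then its conclusion holds with delay under $\rho$.*

**Proof of Theorem 1.** Call $(t,\rho,\rho')$ *admissible* if $\rho(x)\sim\rho'(x)$ for all $x\in\mathrm{var}(t)$, and the variables of
$$L=\{x\in\mathrm{var}(t)\mid\rho(x)\not\approx\rho'(x)\}$$
occur only $\Lambda$-liquid in $t$. We show that the symmetric relation
$$B=\{(\rho(t),\rho'(t))\mid (t,\rho,\rho')\text{ admissible}\}$$
is a bisimulation.

Let $(t,\rho,\rho')$ be admissible and $\rho(t)\xrightarrow{\alpha}p$. By Lemma 1, take a ruloid $H/t\xrightarrow{\alpha}u$ with $\rho(H)$ true and $\rho(u)=p$. Since $\Theta\subseteq\Lambda$, Lemma 2(a) gives:

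> (†) If $\rho''$ agrees with $\rho'$ on $\mathrm{var}(t)$, and $\rho''(y)\sim\rho(y)$ for all outputs $y$, then $(u,\rho,\rho'')$ is admissible. Hence $p\,B\,\rho''(u)$.

Consider the two alternatives of Lemma 2(b).

*Case 1: the ruloid is patient, with premise $x\xrightarrow{\tau}y$ and $x\in L$.* Here $\alpha=\tau$. Since $\rho(x)\sim\rho'(x)$, there is $q$ with $\rho'(x)\Rightarrow q\sim\rho(y)$. Set $\rho'(y)=q$. Patience gives $\rho'(t)\Rightarrow\rho'(u)$, and (†) gives $p\,B\,\rho'(u)$.

*Case 2: $\rho(x)\approx\rho'(x)$ whenever $x$ is the source of a negative premise or of a $\tau$-premise.* Then for each positive premise $x\xrightarrow{\beta}y$ we can choose
$$\rho'(x)\Rightarrow\xrightarrow{\beta}q_y\Rightarrow q'_y\sim\rho(y),$$
with $q'_y=q_y$ in the delay case. Set $\rho'(y)=q_y$.

For a stable negative premise $x\overset{\gamma}{\nrightarrow}$, the process $\rho(x)$ has neither a $\tau$- nor a $\gamma$-transition. It could not answer a $\gamma$-transition of $\rho'(x)\approx\rho(x)$, so $\rho'(x)$ has none. Thus (W) applies to $\rho'$ and gives $\rho'(t)\Rightarrow\xrightarrow{\alpha}\rho'(u)$.

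Let $\rho''$ be $\rho'$ with each output $y$ sent to $q'_y$. In the delay case $\rho''=\rho'$. In the weak case the finitely many occurrences of outputs in $u$ are $\Gamma$-liquid, so patience gives $\rho'(u)\Rightarrow\rho''(u)$. In both cases,
$$\rho'(t)\overset{\alpha}{\leadsto}\rho''(u)\quad\text{and}\quad p\,B\,\rho''(u).\tag{1}$$

So $B$ is a bisimulation, and $B\subseteq{\sim}$.

Now take $t=f(\vec x)$, $\rho(x_i)=p_i$ and $\rho'(x_i)=q_i$. If $\Lambda$ contains all positions and $p_i\sim q_i$ for all $i$, this triple is admissible, so $f(\vec p)\sim f(\vec q)$.

If $p_i\approx q_i$ for all $i$, the triple is admissible for any $\Lambda$, with $L=\emptyset$. Case 1 cannot then occur, so (1) answers every transition of $f(\vec p)$. By symmetry, $f(\vec p)\approx f(\vec q)$. ∎

## 4. Shape and delay

Condition (S3) is inherited by substitution instances, so it propagates along proofs from $P$. It therefore holds for $P^\ddagger$. It then holds for refutation rules, whose premises have the same sources as the picked premises. This gives:

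**(A)** In a proof from $P\cup P^+$, a variable active in the source of a node is active in the sources of all its ancestors.

**Proof of Lemma 2.** Take a proof of the ruloid and expand every use of a rule of $P^\ddagger$ into a proof from $P$. Each positive node is now a hypothesis or follows by a rule of $P$. By (D), no output of the ruloid occurs in the source of any node.

Call a term *good* if the variables of $L$ occur only $\Lambda$-liquid in it. We prove (a) and (b), by induction, for the rule proved at each positive node with a good source. For a hypothesis $x\xrightarrow{\beta}y$ both are clear, using the empty context if $x\in L$ and $\beta=\tau$.

Otherwise the node follows by an instance $\sigma(r)$, where $r\in P$ has source $f(\vec x)$. Every $\sigma(x_i)$ is good, and it contains variables of $L$ only if $(f,i)\in\Lambda$. By (S2) all children have good sources, so the induction hypothesis applies to the positive ones.

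(a) Outputs of the ruloid enter the target only through terms $\sigma(y)$ with $y$ an output of $r$. Variables of $L$ enter only through these terms and through the $\sigma(x_i)$ with $(f,i)\in\Lambda$. Apply (S1), (S2) and the induction hypothesis.

(b) If $r$ is patient, the node inherits (b) from its only child. Otherwise, by (S3) and (S4), no $x_i$ with $(f,i)\in\Lambda$ is active in a negative premise or a $\tau$-premise of $r$. So no variable of $L$ is active in the sources of the corresponding children. By (A), their subtrees contain no hypothesis with source in $L$. The remaining children are positive with labels other than $\tau$, so they satisfy the second alternative of (b). Hence so does the node. ∎

**Proof of Lemma 3.** By (R2) we may assume that *all* negative premises are true under $\rho$. The auxiliary rules below introduce no new negative premises, so this assumption persists. They are again ruloids, since their premises have variables as sources.

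Let the ruloid be $H/t\xrightarrow{\alpha}u$. Its *weight* under $\rho$ is the sum of the delays of its positive premises. We use induction on the weight, in the well-ordered set $\mathbb N\cup\{\infty\}$. For weight $0$, apply Lemma 1(a). Otherwise take $D$ from (R1), and let $M$ be the set of positive premises outside $D$ with nonzero delay.

Suppose $M\neq\emptyset$. For each $x\xrightarrow{\beta}y$ in $M$, let $\rho(z_y)$ be a $\tau$-successor of $\rho(x)$. The weight of $H_M/t\xrightarrow{\alpha}u$ is at most the total delay of $D$. This is finite and smaller than the original weight, so induction applies.

Suppose $M=\emptyset$. Then the weight is finite, and some $x\xrightarrow{\beta}y$ in $D$ has nonzero delay. Take $v,z,H_1,H_2$ for this premise. Let $\rho(z)$ be the state after the first step of a shortest path $\rho(x)\Rightarrow\xrightarrow{\beta}\rho(y)$. Both $H_1$ and $H_2$ have smaller weight, so
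$$\rho(t)\Rightarrow\xrightarrow{\tau}\rho(v)\Rightarrow\xrightarrow{\alpha}\rho(u).\qquad∎$$

## 5. Existence of ruloids

Lemma 1 is due to Bloom, Fokkink and van Glabbeek [5], and [1] uses it without proof. We prove it to keep the argument self-contained.

**Lemma 4 (cutting at $t$).** *Let $\pi$ be a proof from a set $Q$ of flat rules, whose root has source $\sigma(t)$. There is a linear proof $\pi'$ from $Q$ of a decent rule with source $t$ such that:*

- *after changing $\sigma$ outside $\mathrm{var}(t)$, the tree $\sigma(\pi')$ is an initial part of $\pi$;*
- *each hypothesis of $\pi'$ has a variable as source or corresponds to a hypothesis of $\pi$.*

*Proof.* Each node has at most $|V|$ children, so $\pi$ has at most $|V|$ nodes. Choose distinct variables $y_\nu\notin\mathrm{var}(t)$ for its positive nodes $\nu$, and let $\sigma(y_\nu)$ be the target of $\nu$.

Let $\nu$ be a node with source $\sigma(s)$ and label $\alpha$, where $\mathrm{var}(s)\subseteq\mathrm{var}(t)$. We build a corresponding proof with source $s$, by induction on $\nu$.

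If $s$ is a variable or $\nu$ is a hypothesis, take the single hypothesis $s\xrightarrow{\alpha}y_\nu$ or $s\overset{\alpha}{\nrightarrow}$, according to the sign of $\nu$.

Otherwise $s=f(\vec s)$, and $\nu$ follows by an instance $\theta(r)$ of a rule with source $f(\vec x)$. Put $\eta(x_i)=s_i$. For each premise of $r$, with source $w$, we have $\theta(w)=\sigma(\eta(w))$. Apply induction to the corresponding child and $\eta(w)$. If the premise has output $y$, let $\eta(y)$ be the resulting target. Then $\sigma\eta=\theta$ on the variables of $r$, and $\eta(r)$ joins these proofs into the required one.

The $y_\nu$ are distinct, so the final proof is linear. Its rule is decent by (D). ∎

Take a least-height well-supported proof of a transition, make its first negative nodes hypotheses, and cut at $f(\vec x)$. This gives:

**(F)** Every transition $f(\vec p)\xrightarrow{\alpha}q$ follows from true premises of smaller rank by a closed instance of a rule of $P^\ddagger$ with source $f(\vec x)$.

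**Proof of Lemma 1.** (a) The rules of $P^\ddagger$ are provable from $P$, hence valid. Suppose the premises of a refutation rule for $f(\vec x)\overset{\alpha}{\nrightarrow}$ are true under $\rho$. If $\rho(f(\vec x))$ had an $\alpha$-transition, one of these true literals would deny a true premise supplied by (F). This is impossible, so the conclusion is true by completeness.

(b) It suffices to show that every true literal has a closed proof from $P^+$ without hypotheses. Cutting such a proof of $\rho(t)\xrightarrow{\alpha}p$ at $t$ gives the ruloid, and its instantiated premises are true by (a).

We use lexicographic induction on the rank of the literal and the size of its source. For a positive literal, apply (F).

For $f(\vec p)\overset{\alpha}{\nrightarrow}$, let $K$ be the set of children of the root in a least-height well-supported proof. Put $\theta(x_i)=p_i$. Every rule $r\in P^\ddagger$ with a conclusion $f(\vec x)\xrightarrow{\alpha}u$ has

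1. a negative premise whose $\theta$-instance is denied by a member of $K$, or
2. a positive premise $x_i\xrightarrow{\beta}y$ such that $K$ refutes $p_i\xrightarrow{\beta}$.

Indeed, suppose neither holds. For each positive premise, choose a proof from $P$ of some $p_i\xrightarrow{\beta}q_y$ from closed negative hypotheses not denied by $K$. Attach these to the instance $x_i\mapsto p_i$, $y\mapsto q_y$ of a proof of $r$. The result contradicts the fact that $K$ refutes $f(\vec p)\xrightarrow{\alpha}$.

Pick such a premise from each $r$ and form a refutation rule, using one denial for each sign, source and label that occurs. In case 1 the denial can be instantiated to a member of $K$, which has smaller rank. In case 2 its instance is $p_i\overset{\beta}{\nrightarrow}$. This has a well-supported proof with children $K$, so it has no greater rank and a smaller source. Induction applies to all these premises. ∎

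This completes the proof of Theorem 1.

## 6. Supplement: conditions on the given rules only

Delay resistance quantifies over all ruloids. The more easily checked formats of [1] constrain only the rules of $P$. Some of them use a further condition on rules.

- **(S5)** If a variable is $\Lambda$-liquid in the source and has an $\aleph$-liquid occurrence in a premise, these are its only two occurrences in the rule.

Like safety, (S5) survives the conversion to flat rules. If all rules of $P$ satisfy (S5), call a premise *exempt* when all variables of its source are $\Lambda$-liquid in the source of its rule. Otherwise no premise is exempt.

Call $P$ *locally resistant* if each of its own rules has the following two properties.

- **(L1)** It has a finite set $D$ of premises delayable over $P$, such that every set of non-exempt positive premises disjoint from $D$ is pollable over $P$.
- **(L2)** Its non-exempt negative premises are stable.

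**Theorem 2.** *Theorem 1 holds with "locally resistant" in place of "delay resistant".*

This covers the remaining formats of [1]:

- The manifest formats are the case where the rules with premises $H_1$ and $H_M$ belong to $P$ up to renaming. We require only that they be derivable.
- In the unrooted syntactic formats every premise is exempt.
- In the rooted syntactic formats all negative premises are stable and there are finitely many positive premises. Clauses 3 and 4 of their definition make each non-exempt premise $x\xrightarrow{\alpha}y$ delayable, with $v=u[z/y]$.

Section 3 used delay resistance only through (W). So let $P$ be complete, safe and locally resistant; we prove (W). The cut in Step 1 below, and the choice of $M$ in the final argument, adapt ideas from [1, Appendix B]. Fresh variables can always be made available by renaming.

Let $G$ be a set of literals whose positive members have variables as source and target. A proof from $P$ is *loose over $G$* if its negative hypotheses lie in $G$ and, for each positive hypothesis $x\xrightarrow{\beta}y$, the set $G$ contains a path $x\,(\xrightarrow{\tau})^k\xrightarrow{\beta}y$. Its *weight* is the sum of the least such $k$ over all positive hypothesis leaves. Weight $0$ means that all hypotheses lie in $G$.

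**Lemma 5.** *If $t\xrightarrow{\alpha}u$ has a loose proof, there is a path $t\,(\xrightarrow{\tau})^*\xrightarrow{\alpha}u$ each of whose steps has a loose proof of weight $0$.*

*Proof.* **Step 1.** *A loose proof $\pi$ of $t\xrightarrow{\alpha}u$ with finite positive weight can be replaced either by a lighter one, or by loose proofs of $t\xrightarrow{\tau}v$ and $v\xrightarrow{\alpha}u$, for some $v$, that are each lighter than $\pi$.*

We use induction on $\pi$. If $\pi$ is a hypothesis, split off the first step of a shortest path in $G$. Otherwise the root follows by an instance $\sigma(r)$. Choose a premise $\mu$ of $r$ whose subproof has positive weight.

Suppose first that $\mu$ is not exempt. By (L1), $\mu$ is delayable or $\{\mu\}$ is pollable. Apply induction to its subproof. If this subproof becomes lighter, we are done. If it splits, send the fresh variable to the intermediate term and use the two delaying rules, or the polling rule, in place of $r$. Their proofs are linear. So each resulting proof uses at most one of the two halves, at most once, and each other positive subproof at most once. It is therefore lighter.

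Suppose now that $\mu$ is exempt. Cut $\pi$ at the source $f(\vec x)$ of $r$, obtaining a linear proof $\pi'$ of a rule $r'$. Its positive hypotheses have variables as sources, since those of $\pi$ do. In the subtree of $\pi'$ belonging to $\mu$, some hypothesis $\mu'=(x\xrightarrow{\delta}y)$ corresponds to a proper subproof of $\pi$ of positive weight. By (D), exemption and (A), $x$ is $\Gamma$-liquid in $f(\vec x)$.

We claim that $x$ occurs in $r'$ only in the source and in $\mu'$. Follow the branch of $\pi'$ from the root to $\mu'$. By (A), $x$ is active in every source on it. Suppose a node on the branch follows by $\eta(r'')$, and $x$ occurs exactly once in its source, $\Lambda$-liquid, say inside $\eta(x')$. This is so at the root. Then $x'$ is $\Lambda$-liquid in the source of $r''$ and active in the premise that continues the branch. By (S5) it occurs nowhere else in $r''$, and by (S2) its occurrence in that premise is $\Lambda$-liquid. So $x$ occurs exactly once, $\Lambda$-liquid, in the next source. By (D), $x$ is absent from the subtrees of the other children, and it occurs in the node's target only if it occurs in the next target. The last target is $y\ne x$, which proves the claim.

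Thus $\mu'$ is delayable in $r'$: use the patience rule for $x$, followed by $r'[z/x]$. The argument for the non-exempt case now applies to $r'$ and $\mu'$.

**Step 2.** Induction on the weight, using Step 1, proves the lemma for proofs of finite weight.

**Step 3.** *Every literal with a loose proof has one of finite weight.*

We use induction on the proof. A hypothesis has finite weight. Otherwise let the root follow by $\sigma(r)$, and give each child a proof of finite weight. Take $D$ from (L1). Let $M$ consist of the non-exempt positive premises outside $D$ whose instances have no proof of weight $0$. For each $w\xrightarrow{\beta}y$ in $M$, Step 2 gives a $\tau$-step of $\sigma(w)$ with a proof of weight $0$. Let $\sigma(z_y)$ be its target.

Use the polling rule for $M$ in place of $r$. All its premises have proofs of weight $0$, except possibly those in $D$ and the exempt ones. By (S5), only finitely many exempt premises have an active variable in their source. By (A), the proofs of the other exempt premises have no positive hypotheses. Since $D$ is finite and the polling rule has a linear proof, the total weight is finite. ∎

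**Proof of Theorem 2.** Call a term *inert* if it has no active variable. Instances of inert terms are inert. By (S3) and (S4), exempt negative premises have inert sources. Negative nodes in proofs from $P$ are always hypotheses. So, by (L2), *every negative premise of a rule of $P^\ddagger$ is stable or has an inert source.*

Take a ruloid and $\rho$ as in (W), and a proof of the ruloid from $P^+$. By (A), a node with an inert source has no hypothesis in its subtree. By Lemma 1(a) it is true under $\rho$. We prove two claims by simultaneous induction on the maximum height of the nodes involved.

- **(i)** Every positive node holds with delay under $\rho$.
- **(ii)** If $w\overset{\alpha}{\nrightarrow}$ and $w\overset{\tau}{\nrightarrow}$ are nodes, possibly the same one, then $\rho(w)\overset{\alpha}{\nrightarrow}$ is true.

Claim (i) at the root is (W). Nodes whose source is a variable are hypotheses, and for them both claims are the assumptions of (W).

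*Proof of (i).* Let the node follow by $\sigma(r)$ with $r\in P^\ddagger$. Under $\rho\sigma$, the positive premises of $r$ hold with delay by (i). Its negative premises are true, by (ii) or by inertness.

Let $G$ consist of these negative premises and, for each positive premise, a path through fresh variables that copies its delayed transition. Extend $\rho\sigma$ to the fresh variables so that all of $G$ is true. A proof of $r$ from $P$ is loose over $G$. Lemma 5 and the validity of $P$ give (i).

*Proof of (ii).* Let $w=f(\vec w)$. After renaming, both nodes follow by refutation rules with source $f(\vec x)$, instantiated by $\sigma(x_i)=w_i$. Let $N$ be the set of their children.

Suppose $\rho(w)$ has an $\alpha$-transition. By (F), some rule $K/f(\vec x)\xrightarrow{\alpha}u$ of $P^\ddagger$ has true premises under a substitution sending each $x_i$ to $\rho(w_i)$. Let $M$ consist of the premises $x_i\xrightarrow{\beta}y$ in $K$ for which $w_i\overset{\tau}{\nrightarrow}$ is not in $N$. Form $G$ from $K$ by replacing each of these by $x_i\xrightarrow{\tau}z_y$ and $z_y\xrightarrow{\beta}y$, with $z_y$ fresh.

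By Lemma 5, some $\alpha$- or $\tau$-step of $f(\vec x)$ is provable from hypotheses in $G$. By (D) these hypotheses lie in $(K\setminus M)\cup M_\tau$. Cutting this proof at $f(\vec x)$ gives a rule of $P^\ddagger$ whose premises have the same signs, sources and labels as these hypotheses. One of the two refutation rules picked a premise from it. So a member of $N$ denies $\sigma(\mu)$ for some $\mu\in(K\setminus M)\cup M_\tau$. Each possibility is contradictory:

- $\mu\in M_\tau$ contradicts the definition of $M$.
- If $\mu=(x_i\xrightarrow{\beta}y)\in K\setminus M$, then $N$ contains both $w_i\overset{\beta}{\nrightarrow}$ and $w_i\overset{\tau}{\nrightarrow}$. By (ii), $\rho(w_i)$ has no $\beta$-transition. This contradicts the truth of $\mu$.
- If $\mu=(v\overset{\gamma}{\nrightarrow})$, then $N$ contains a literal $\sigma(v)\xrightarrow{\gamma}v'$. If $v$ is inert, this literal is true under $\rho$, contradicting the truth of $\mu$. Otherwise $\mu$ is stable, so $\rho\sigma(v)$ has neither a $\gamma$- nor a $\tau$-transition. This contradicts (i).

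So $\rho(w)$ has no $\alpha$-transition, and (ii) follows by completeness. This proves (W), and Section 3 gives the theorem. ∎

## References

1. W. Fokkink, R. van Glabbeek. Divide and congruence II: From decomposition of modal formulas to preservation of delay and weak bisimilarity. *Information and Computation* 257, 2017. arXiv:1604.07530. Extended abstract in LICS 2016.
2. B. Bloom. Structural operational semantics for weak bisimulations. *Theoretical Computer Science* 146, 25–68, 1995.
3. R. van Glabbeek. On cool congruence formats for weak bisimulations. *Theoretical Computer Science* 412, 2011.
4. W. Fokkink. Rooted branching bisimulation as a congruence. *Journal of Computer and System Sciences* 60, 2000.
5. B. Bloom, W. Fokkink, R. van Glabbeek. Precongruence formats for decorated trace semantics. *ACM Transactions on Computational Logic* 5, 26–78, 2004.
6. W. Fokkink, R. van Glabbeek, P. de Wind. Divide and congruence: From decomposition of modal formulas to preservation of branching and η-bisimilarity. *Information and Computation* 214, 2012.
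7. W. Fokkink, R. van Glabbeek, B. Luttik. Divide and congruence III: From decomposition of modal formulas to preservation of stability and divergence. *Information and Computation*, article 104435, 2019. arXiv:1908.06550.
8. F. Bonchi, D. Petrişan, D. Pous, J. Rot. Lax bialgebras and up-to techniques for weak bisimulations. CONCUR 2015.
9. S. Tsampas, C. Williams, A. Nuyts, D. Devriese, F. Piessens. Abstract congruence criteria for weak bisimilarity. MFCS 2021. arXiv:2010.07899.
10. R. van Glabbeek. The meaning of negative premises in transition system specifications II. *Journal of Logic and Algebraic Programming* 60–61, 2004.
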